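\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of global regularity for some Oldroyd type models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the global regularity theorems of Elgindi and Rousset for planar Oldroyd-B type flows with stress diffusion and no viscosity. Their nonlocal change of unknown and its commutator estimates are replaced by a local quantity which solves a heat equation. For large data, the bound on the vorticity then follows from H\"older's inequality and Duhamel's formula.
\end{abstract}

\maketitle

\section{Introduction}

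This note concerns the following model for a visco-elastic fluid in $\R^2$:
\begin{align}
\label{equ} &\partial_t u+u\cdot\nabla u+\nabla p=K\dv\tau,\qquad \dv u=0,\\
\label{eqtau} &\partial_t\tau+u\cdot\nabla\tau+\beta\tau=\mu\Delta\tau+\alpha Du+Q(\nabla u,\tau).
\end{align}
The unknowns are the velocity $u$, the pressure $p$ and the elastic stress $\tau$, which is a symmetric matrix. We write $Du=\frac12(\nabla u+\nabla u^t)$, and $\omega=\curl u=\partial_1u_2-\partial_2u_1$ for the vorticity. The map $Q$ is bilinear with values in symmetric matrices. It is always understood that $u_0$ is divergence free and $\tau_0$ is symmetric.

When a viscosity is added to \eqref{equ}, global regularity for the Oldroyd-B model with $\mu>0$ is due to Constantin and Kliegl \cite{CK}. With viscosity and $\mu=0$, Lions and Masmoudi \cite{LM} constructed global weak solutions in the corotational case.

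The inviscid case with $\mu>0$ was treated by Elgindi and Rousset \cite{ER}. As for the Euler equation, one needs to bound $\omega$ in $L^\infty$. The obstacle is that the force $K\curl\dv\tau$ in the vorticity equation depends on $\omega$ through an operator of order zero which is unbounded on $L^\infty$. In \cite{ER} this force is cancelled by passing to
\[
\Gamma=\mu\omega-KR\tau,\qquad R=\Delta^{-1}\curl\dv .
\]
One then has to estimate the commutator $[R,u\cdot\nabla]\tau$ in Besov spaces, which is done with a theorem of Hmidi, Keraani and Rousset \cite{HKR}. Later works on related planar models, such as \cite{DLY,YX}, follow the same route.

We use instead the quantity
\begin{equation}\label{defw}
w=\curl\dv\tau+\frac{\alpha}{2\mu}\,\omega ,
\end{equation}
which involves no singular integral. Unknowns of this kind are well known. They go back to the effective viscous flux and the effective velocity for compressible fluids \cite{Hoff,Haspot}, and $\Delta b+b\cdot\nabla u$ plays a similar part in resistive MHD \cite{YZ}. The closest precedent is the effective tensor $\nabla(-\Delta)^{-1}(\frac12u+\dv\tau)$ of Chen, Feng and Liu \cite{CFL}. They use it to split the high frequencies of small solutions into a heat part and a damped transport part, in critical Besov spaces. Our observation is that the local scalar version \eqref{defw} settles the large data problem by an elementary estimate in Lebesgue spaces.

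\subsection{Main Results}
The two statements below are those of \cite{ER}. The first one is the main theorem.

\begin{thm}\label{th1}
Let $Q=0$, $\mu>0$, $\alpha\in\R$, $\beta\ge0$ and $K\ge0$. If $(u_0,\tau_0)\in H^s(\R^2)$ with $s>2$, then \eqref{equ}--\eqref{eqtau} has exactly one solution $(u,\tau)\in\mathcal C([0,\infty),H^s)$ with these data.
\end{thm}

\begin{thm}\label{th2}
Let $Q$ be arbitrary and $K,\alpha,\beta,\mu>0$. There is $\delta>0$ such that the conclusion of Theorem \ref{th1} holds for all $s>2$ and all $(u_0,\tau_0)\in H^s(\R^2)$ with
\[
\|(u_0,\tau_0)\|_{H^1}+\|(\omega_0,\tau_0)\|_{B^0_{\infty,1}}\le\delta .
\]
\end{thm}

\subsection*{Remark 1}
The simplification in Theorem \ref{th1} lies in the vorticity bound (Lemmas \ref{lemw} and \ref{lemvort}). Apart from the Leibniz rule and the H\"older and Sobolev inequalities, it uses only the heat kernel and the bound $\|\nabla u\|_{L^4}\lesssim\|\omega\|_{L^4}$. The $H^1$ estimate before it and the Beale--Kato--Majda argument after it are the same as in \cite{ER}. We prove them, as well as local existence, so that no result of \cite{ER} is assumed.

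\subsection*{Remark 2}
Theorem \ref{th2} needs a Besov space because one appears in its hypothesis. Its proof also avoids the Riesz commutators, and it does not require the enstrophy dissipation estimate of \cite{ER}.

\medskip
Section \ref{secideas} describes the argument, and Section \ref{secprelim} contains the classical tools and the equation for $w$. The two theorems are proved in Sections \ref{secth1} and \ref{secth2}.

\section{Main Ideas}\label{secideas}

For this outline let $Q=0$, $\beta=0$, $\mu=K=1$ and $\alpha=2$. The scalar $\sigma=\curl\dv\tau$ and the vorticity satisfy
\[
(\partial_t+u\cdot\nabla)\omega=\sigma,\qquad
(\partial_t+u\cdot\nabla)\sigma=\Delta(\sigma+\omega)+\dv O(|\nabla u||\nabla\tau|).
\]
Removing $\sigma$ from the first equation, as in \cite{ER}, requires inverting the Laplacian. Removing $\Delta\omega$ from the second only requires adding the two equations. With $w=\sigma+\omega$ we get
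\[
(\partial_t+u\cdot\nabla)\omega+\omega=w,\qquad \partial_tw-\Delta w=\dv F .
\]
The first equation bounds $\|\omega\|_{L^\infty}$ by a multiple of $W=1+\int_0^t\|w\|_{L^\infty}$. The second bounds $W$ by a multiple of $1+\int_0^t\|F\|_{L^3}$. Once the $H^1$ estimate is known, $F$ is controlled in $L^3$ by the $L^4$ norms of $w$ and $\omega$. These cost only the square root of the $L^\infty$ norms. Hence $W\lesssim\sqrt W$, and $W$ is bounded.

\section{Preliminary Tools and Estimates}\label{secprelim}

We write $\|\cdot\|_p$ for the $L^p(\R^2)$ norm, $\langle\cdot,\cdot\rangle$ for the $L^2$ product, and $\lesssim$ for an inequality up to a constant. In this section $\mu>0$, $\beta\ge0$ and $s>2$, while $K$, $\alpha$ and $Q$ are arbitrary.

\subsection{Classical facts}
For divergence free $u$, the Calder\'on--Zygmund inequality and the logarithmic inequality of Beale, Kato and Majda \cite{BKM,KP} read
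\begin{equation}\label{CZ}
\|\nabla u\|_4\lesssim\|\omega\|_4,\qquad
\|\nabla u\|_\infty\lesssim(1+\|\omega\|_2+\|\omega\|_\infty)\log(e+\|u\|_{H^s}).
\end{equation}
Young's convolution inequality for the heat kernel gives
\begin{equation}\label{heat}
\|e^{\mu t\Delta}f\|_\infty\lesssim t^{-1/2}\|f\|_2,\qquad
\|e^{\mu t\Delta}\dv F\|_\infty\lesssim t^{-5/6}\|F\|_3 .
\end{equation}
With $J=(1-\Delta)^{1/2}$ and $r>0$, the Kato--Ponce inequalities \cite{KP} are
\begin{equation}\label{KP}
\begin{aligned}
\|fg\|_{H^r}&\lesssim\|f\|_\infty\|g\|_{H^r}+\|f\|_{H^r}\|g\|_\infty,\\
\|J^s(fg)-fJ^sg\|_2&\lesssim\|\nabla f\|_\infty\|g\|_{H^{s-1}}+\|f\|_{H^s}\|g\|_\infty .
\end{aligned}
\end{equation}
Finally, let $u\in L^\infty_TH^s$ be divergence free, $f_0\in H^{s-1}$ and $g\in L^1_TH^{s-1}$. The solution of $\partial_tf+u\cdot\nabla f=g$ with data $f_0$ belongs to $\mathcal C([0,T],H^{s-1})$ \cite[Theorem 3.19]{BCD}, and integration along the flow gives
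\begin{equation}\label{max}
\|f(t)\|_\infty\le\|f_0\|_\infty+\int_0^t\|g\|_\infty .
\end{equation}

\subsection{Local solutions}
The following lemma is standard. We denote by $|Q|$ the norm of the bilinear map $Q$.

\begin{lemm}\label{lemloc}
Data in $H^s$ generate a unique maximal solution $(u,\tau)\in\mathcal C([0,T^*),H^s)$, and $\tau\in L^2_{\rm loc}([0,T^*),H^{s+1})$. The function $X=\|u\|_{H^s}^2+\|\tau\|_{H^s}^2$ is unbounded if $T^*<\infty$, and it satisfies
\begin{equation}\label{Hs}
X(t)\le X(0)\exp\Big(C\int_0^tA\Big),\qquad
A=1+\|\nabla u\|_\infty+\|(u,\tau)\|_\infty^2+|Q|^2\|\nabla u\|_\infty^2 .
\end{equation}
\end{lemm}

\begin{proof}
Eliminate the pressure with the Leray projection and write the system as $\partial_tU=N(U)$, where $U=(u,\tau)$. Let $S_n$ be the Fourier projection onto $\{|\xi|\le n\}$. Let $U_n=S_nU_n$ solve the ordinary differential equation $\partial_tU_n=S_nN(U_n)$ in $L^2$, with data $S_nU_0$. Take the $H^s$ product with $U_n$ and drop the index $n$. By \eqref{KP},
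\[
\tfrac12X'+\mu\|\nabla\tau\|_{H^s}^2\le C\|\nabla u\|_\infty X
+C\|\tau\|_{H^{s+1}}\big(\|u\|_{H^s}+\|u\otimes\tau\|_{H^s}+\|Q(\nabla u,\tau)\|_{H^{s-1}}\big),
\]
and the last bracket is $\lesssim\sqrt{AX}$. Hence $X'+\mu\|\nabla\tau\|_{H^s}^2\lesssim AX\lesssim(1+X)X$. Thus $U_n$ is bounded in $L^\infty_TH^s$ and $\tau_n$ in $L^2_TH^{s+1}$, for some $T>0$ depending only on an upper bound for $\|U_0\|_{H^s}$.

For $U,V$ in a bounded subset of $H^s$ we have $\|N(U)\|_2\lesssim1$ and
\begin{equation}\label{mono}
\langle N(U)-N(V),U-V\rangle\le C\|U-V\|_2^2 .
\end{equation}
Indeed, put $U-V=(v,\theta)$. After integrating by parts so that no derivative falls on $v$, the left side is at most $C\|(v,\theta)\|_2(\|(v,\theta)\|_2+\|\nabla\theta\|_2)-\mu\|\nabla\theta\|_2^2$. Inequality \eqref{mono} gives uniqueness. Since $\|(1-S_n)f\|_2\le n^{-s}\|f\|_{H^s}$, it also gives
\[
\frac d{dt}\|U_n-U_m\|_2^2\le C\big(\|U_n-U_m\|_2^2+n^{-s}+m^{-s}\big).
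\]
So $U_n$ converges in $\mathcal C([0,T],L^2)$, and by interpolation in $\mathcal C([0,T],H^r)$ for $r<s$. The limit is a solution and inherits \eqref{Hs} and the bounds above.

The stress is continuous in $H^s$ because $\tau\in L^2_TH^{s+1}$ and $\partial_t\tau\in L^2_TH^{s-1}$. The velocity is continuous in $H^s$ because $\omega$ solves a transport equation with source $K\curl\dv\tau\in L^1_TH^{s-1}$. Restarting the construction yields the maximal solution.
\end{proof}

\subsection{The heat equation for $w$}
Set $\sigma=\curl\dv\tau$ and $a=\alpha/(2\mu)$, so that $w=\sigma+a\omega$. By Lemma \ref{lemloc}, on compact subintervals of $[0,T^*)$ we have
\begin{equation}\label{regw}
w\in\mathcal C_tL^2\cap L^2_tH^{s-1}\subset L^1_tL^\infty .
\end{equation}
All the computations below are valid at this level of regularity.

\begin{lemm}\label{lemw}
The pair $(\omega,w)$ solves
\begin{align}
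\label{eqom} &\partial_t\omega+u\cdot\nabla\omega+aK\omega=Kw,\\
\label{eqw} &\partial_tw-\mu\Delta w=\dv F+\curl\dv Q(\nabla u,\tau),
\end{align}
where the vector field $F$ satisfies
\begin{equation}\label{estF}
\|F\|_3\lesssim\|u\|_{H^1}\|w\|_4+(1+\|\omega\|_4)\|\tau\|_{H^2}.
\end{equation}
\end{lemm}

\begin{proof}
The curl of \eqref{equ} is
\begin{equation}\label{vort}
\partial_t\omega+\dv(u\omega)=K\sigma ,
\end{equation}
which is \eqref{eqom}. For a scalar function $f$, the Leibniz rule and $\dv u=0$ give
\[
\partial_i\partial_j(u\cdot\nabla f)=\dv(u\,\partial_i\partial_jf)+\dv(\partial_iu\,\partial_jf)+\partial_i(\partial_ju\cdot\nabla f).
\]
Hence $\curl\dv(u\cdot\nabla\tau)=\dv(u\sigma+G)$ with $|G|\lesssim|\nabla u||\nabla\tau|$. Moreover $\dv Du=\frac12\Delta u$. Applying $\curl\dv$ to \eqref{eqtau} therefore yields
\[
\partial_t\sigma+\dv(u\sigma+G)+\beta\sigma=\mu\Delta w+\curl\dv Q(\nabla u,\tau).
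\]
Add $a$ times \eqref{vort}, and note that $\sigma=\dv h$ for $h=((\dv\tau)_2,-(\dv\tau)_1)$. This gives \eqref{eqw} with
\[
F=-uw-G+(aK-\beta)h .
\]
By H\"older's inequality,
\[
\|F\|_3\lesssim\|u\|_{12}\|w\|_4+\|\nabla u\|_4\|\nabla\tau\|_{12}+\|\nabla\tau\|_3 .
\]
Now \eqref{estF} follows from $H^1\subset L^3\cap L^{12}$ and \eqref{CZ}.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{secth1}

Let $Q=0$, and suppose that the solution of Lemma \ref{lemloc} has $T^*<\infty$. In this section constants may depend on the parameters, the data and $T^*$, but not on $t<T^*$.

\subsection{Step 1: energy estimates}
\begin{lemm}\label{lemH1}
We have $\|(u,\tau)(t)\|_{H^1}^2+\int_0^t\|\tau\|_{H^2}^2\lesssim1$.
\end{lemm}

\begin{proof}
We keep $Q$ in the first computation, for use in Section \ref{secth2}. For $k=0,1$, pair \eqref{equ} with $(-\Delta)^ku$ and \eqref{eqtau} with $(-\Delta)^k\tau$. Since $\tau$ is symmetric and $\langle u\cdot\nabla u,\Delta u\rangle=-\langle u\cdot\nabla\omega,\omega\rangle=0$, we get
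\begin{equation}\label{energy}
\begin{aligned}
\frac12\frac d{dt}\|\nabla^ku\|_2^2&=KP_k,\\
\frac12\frac d{dt}\|\nabla^k\tau\|_2^2+\mu\|\nabla^{k+1}\tau\|_2^2+\beta\|\nabla^k\tau\|_2^2
&=-\alpha P_k+M_k+\langle Q(\nabla u,\tau),(-\Delta)^k\tau\rangle .
\end{aligned}
\end{equation}
Here $P_k=\langle\nabla^k\dv\tau,\nabla^ku\rangle$, $M_0=0$ and $M_1=-\sum_l\langle\partial_lu\cdot\nabla\tau,\partial_l\tau\rangle$. By Ladyzhenskaya's inequality,
\[
|M_1|\lesssim\|\nabla u\|_2\|\nabla\tau\|_4^2\lesssim\|\nabla u\|_2\|\nabla\tau\|_2\|\nabla^2\tau\|_2 .
\]
When $Q=0$, Young's inequality shows that $E_k=\|\nabla^ku\|_2^2+\|\nabla^k\tau\|_2^2$ satisfies
\[
E_k'+\mu\|\nabla^{k+1}\tau\|_2^2\lesssim(1+k\|\nabla\tau\|_2^2)E_k .
\]
Apply Gronwall's lemma first with $k=0$, which bounds $\int_0^t\|\nabla\tau\|_2^2$, and then with $k=1$.
\end{proof}

\subsection{Step 2: the vorticity bound}
\begin{lemm}\label{lemvort}
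We have $\|\omega(t)\|_\infty\lesssim1$.
\end{lemm}

\begin{proof}
Fix $t<T^*$ and let $W=1+\int_0^t\|w\|_\infty$, which is finite by \eqref{regw}. By \eqref{eqom} and \eqref{max}, applied to $e^{aKt}\omega$,
\[
\sup_{[0,t]}\|\omega\|_\infty\lesssim W .
\]
Lemma \ref{lemH1} bounds $\|u\|_{H^1}$, $\|\omega\|_2$ and $\int_0^t(\|\tau\|_{H^2}+\|w\|_2)$. Insert $\|f\|_4\le\|f\|_2^{1/2}\|f\|_\infty^{1/2}$ in \eqref{estF} and use the Cauchy--Schwarz inequality in time:
\[
\int_0^t\|F\|_3\lesssim\int_0^t\|w\|_2^{1/2}\|w\|_\infty^{1/2}+\sqrt W\int_0^t\|\tau\|_{H^2}\lesssim\sqrt W .
\]
By \eqref{heat}, Duhamel's formula for \eqref{eqw} gives
\[
\|w(r)\|_\infty\lesssim r^{-1/2}\|w(0)\|_2+\int_0^r(r-r')^{-5/6}\|F(r')\|_3\,dr' .
\]
Both singularities are integrable. Integrating over $r\in[0,t]$, we obtain
\[
W\lesssim1+\int_0^t\|F\|_3\lesssim\sqrt W .
\]
Hence $W\lesssim1$, and the lemma follows.
\end{proof}

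\subsection{Step 3: $H^s$ estimates}
The two lemmas and \eqref{CZ} give
\[
\|u\|_\infty\lesssim\|u\|_4+\|\nabla u\|_4\lesssim1,\qquad \|\nabla u\|_\infty\lesssim Y:=\log(e+X).
\]
So $A\lesssim Y+\|\tau\|_{H^2}^2$ in \eqref{Hs}. Taking logarithms there and using Lemma \ref{lemH1}, we find $Y(t)\lesssim1+\int_0^tY$. By Gronwall's lemma $X$ is bounded on $[0,T^*)$, which contradicts Lemma \ref{lemloc}. Therefore $T^*=\infty$. \qed

\section{Proof of Theorem \ref{th2}}\label{secth2}

Now $K,\alpha,\beta,\mu>0$, so the coefficient $aK$ in \eqref{eqom} is a damping. We take $\delta\le1$. In Steps 1 and 2 constants depend only on $K,\alpha,\beta,\mu$ and $Q$.

Let $(\Delta_j)_{j\ge-1}$ be the Littlewood--Paley blocks, and let $B=B^0_{\infty,1}$, with norm $\|f\|_B=\sum_j\|\Delta_jf\|_\infty$. Recall that $H^{s-1}\subset B\subset L^\infty$. Besides Bernstein's inequalities we use the following textbook estimates \cite[Lemmas 2.2 and 2.4, Theorems 2.82 and 2.85]{BCD}. For divergence free $u$, for $j\ge0$ and for some $\kappa=\kappa(\mu)>0$,
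\begin{equation}\label{besov}
\begin{gathered}
\|\nabla u\|_B\lesssim\|\omega\|_2+\|\omega\|_B,\qquad
\|fg\|_B\lesssim\|f\|_B\|g\|_{H^2},\\
\|e^{\mu t\Delta}\Delta_jf\|_\infty\lesssim e^{-\kappa4^jt}\|\Delta_jf\|_\infty .
\end{gathered}
\end{equation}
Also, if $\partial_tf+u\cdot\nabla f=g$ and $V(t)=C\int_0^t\|\nabla u\|_\infty$ with a suitable absolute constant $C$, then \cite[Theorem 3.14]{BCD}
\begin{equation}\label{transport}
\|f(t)\|_B\lesssim e^{V(t)}\|f(0)\|_B+\int_0^te^{V(t)-V(r)}\|g(r)\|_B\,dr .
\end{equation}

\subsection{Step 1: energy estimates}
\begin{lemm}\label{lemsmall}
If $\delta$ is small, then $\|(u,\tau)(t)\|_{H^1}^2+\int_0^t\|\tau\|_{H^2}^2\lesssim\delta^2$ for all $t<T^*$.
\end{lemm}

\begin{proof}
We absorb the cubic terms in the dissipation, as is done for the corotational model in \cite{DLY}. Let $E=\alpha\|u\|_{H^1}^2+K\|\tau\|_{H^1}^2$. In this combination of the identities \eqref{energy} the terms $P_k$ cancel. Since $\|\tau\|_\infty\lesssim\|\tau\|_{H^2}$, each remaining term on the right is $O(\|\nabla u\|_2\|\tau\|_{H^2}^2)$. As $\beta,\mu>0$, there is $c>0$ with
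\[
E'+2c\|\tau\|_{H^2}^2\le C\sqrt E\,\|\tau\|_{H^2}^2 .
\]
If $C\sqrt{E(0)}<c$, then by continuity $E'+c\|\tau\|_{H^2}^2\le0$ on $[0,T^*)$.
\end{proof}

\subsection{Step 2: the vorticity bound}
\begin{lemm}\label{lemB}
If $\delta$ is small, then $\|\omega(t)\|_B\lesssim\delta$ for all $t<T^*$.
\end{lemm}

\begin{proof}
The function $\|\omega\|_B$ is continuous in time. It is thus enough to prove the bound at time $t$ under the assumption $\|\omega\|_B\le\sqrt\delta$ on $[0,t]$. Then $\|\nabla u\|_B\lesssim\sqrt\delta$ on $[0,t]$, so $V'\le aK/2$ there if $\delta$ is small. Set
\[
\gamma=\tfrac12\min(aK,\kappa),\qquad I[\phi]=\int_0^te^{-\gamma(t-r)}\phi(r)\,dr .
\]
By \eqref{eqom} and \eqref{transport}, applied to $e^{aKt}\omega$,
\begin{equation}\label{omB}
\|\omega(t)\|_B\lesssim\delta+I\big[\|w\|_B\big].
\end{equation}
For $j\ge0$ and $0\le r'\le t$ we have
\[
\int_{r'}^te^{-\gamma(t-r)}e^{-\kappa4^j(r-r')}\,dr\le\frac2\kappa\,4^{-j}e^{-\gamma(t-r')} .
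\]
Write $Q$ for $Q(\nabla u,\tau)$. Duhamel's formula for \eqref{eqw}, together with \eqref{besov} and Bernstein's inequalities, then gives
\[
I\big[\|\Delta_jw\|_\infty\big]\lesssim\|\Delta_j(\omega_0,\tau_0)\|_\infty
+I\big[2^{-j/3}\|F\|_3+\|\Delta_jQ\|_\infty\big],\qquad j\ge0 .
\]
Summing over $j$ and using $\|\Delta_{-1}w\|_\infty\lesssim\|w\|_2$, we get
\[
I\big[\|w\|_B\big]\lesssim\delta+I\big[\|w\|_2+\|F\|_3+\|Q\|_B\big].
\]
By Lemma \ref{lemsmall}, \eqref{estF}, \eqref{besov} and the inequality $\|f\|_4\le\|f\|_2+\|f\|_B$,
\[
\|w\|_2+\|F\|_3+\|Q\|_B\lesssim\delta+\|\tau\|_{H^2}+\delta\|w\|_B .
\]
Moreover $I[1]\le1/\gamma$, and $I[\|\tau\|_{H^2}]\lesssim\delta$ by Cauchy--Schwarz and Lemma \ref{lemsmall}. Therefore
\[
I\big[\|w\|_B\big]\lesssim\delta+\delta\,I\big[\|w\|_B\big].
\]
The left side is finite by \eqref{regw}, so it is $O(\delta)$ when $\delta$ is small. We conclude with \eqref{omB}.
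\end{proof}

\subsection{Step 3: $H^s$ estimates}
Lemmas \ref{lemsmall} and \ref{lemB} bound $\|\nabla u\|_\infty$, and hence also $\|u\|_\infty\lesssim\|u\|_2+\|\nabla u\|_\infty$. So $A\lesssim1+\|\tau\|_{H^2}^2$, which is integrable on $[0,T^*)$ if $T^*<\infty$. In that case \eqref{Hs} would bound $X$, contrary to Lemma \ref{lemloc}. Thus $T^*=\infty$, and $\delta$ does not depend on $s$. \qed

\end{document}
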